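\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hens}{\mathrm{Hens}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\flf}{\mathrm{flf}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\syn}{\mathrm{syn}}
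\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LSym}{\operatorname{LSym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\act}[1]{\langle #1\rangle}

\title{Motivic cohomology of singular schemes\\ does not have finite flat transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over any field, which of the motivic cohomology groups $H^i(-,\Z(j))$ with $i \le j$ of singular local rings admit transfers along finite flat morphisms.
The only non-zero ones are $\Z$, $\mathbb G_m$ and $K_2$.
Away from characteristic $2$, even Gorenstein transfers can exist in at most three further bidegrees.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14F42, 19E15, 19D45, 19D55

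\noindent Keywords and Phrases: transfers, motivic cohomology, cross effects

\section{Introduction}
\subsection{Main results}
Let $k$ be a field.
On smooth $k$-schemes, motivic cohomology has transfers along finite flat (by which we always mean finite locally free) morphisms, and algebraic $K$-theory has them on all schemes.
Write $\Z(j)$ for the extension of motivic cohomology to singular schemes constructed by Elmanto--Morrow \cite{EM}, so that $\Z(j)[2j]$ is the $j$-th graded piece of a filtration $\Fil^\star K$ on algebraic $K$-theory.
The construction uses trace methods and supplies no finite flat transfers, which leaves the question of whether they exist.

The answer is negative.
Our main result (see Theorem \ref{thm:main}) says that for $j \ge 2$ and $i \le j$,
\[ H^i(-,\Z(j)) \text{ admits finite flat transfers} \iff (i,j) = (2,2). \]
Here transfers are only required on henselian local $k$-algebras and their finite products.
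We ask that they be additive, transitive and compatible with base change.
We impose no projection formula, no homotopy coherence and no compatibility with $K$-theory.
In particular none of the complexes $\Z(j)$ with $j \ge 2$ has finite flat transfers.
This rules out every description of them, for example by cycles or correspondences, from which such transfers would follow.

If $\mathrm{char}(k) \ne 2$, we show moreover that transfers along finite flat \emph{Gorenstein} morphisms can exist only for
\[ (i,j) \in \{(2,2),\ (1,2),\ (3,3),\ (2,3)\}. \]
With rational coefficients in characteristic zero this list is exact.
Finally (see Theorem \ref{thm:K}), for every $n \ge 3$ the $K$-theory transfer can take a symbol, which lies in $\Fil^n K_n$, out of $\Fil^3 K_n$.
Since $\Fil^2 K_n = K_n$ for local rings, this is the largest possible loss.
By contrast, transfers along finite syntomic extensions of local rings preserve weights rationally, by the Adams--Riemann--Roch theorem (see e.g.\ \cite{Koeck}).

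\subsection{Proof overview}
Hoyois--Jelisiejew--Nardin--Totaro--Yakerson \cite{HJNTY} showed that, up to $\A^1$-homotopy and group completion, finite flat algebras are the same as vector bundles.
Their method is to degenerate an algebra to a square-zero extension.
These degenerations are constant away from the origin, and so they can be used without $\A^1$-invariance: a weak injectivity property, which follows from the projective bundle formula, is enough.
In this way finite flat transfers extend to the $K_0$-correspondences of Grayson and Walker \cite{Grayson,Walker}, i.e.\ to bimodules.

Now every $n$-tuple of square matrices, commuting or not, defines a bimodule over
\[ R_n = k[x_1, \dots, x_n]/(x_1, \dots, x_n)^2. \]
The central observation is Theorem \ref{thm:cyclic}.
If $F$ has transfers and $V \mapsto F(k \oplus V)$ is polynomial of degree $\le n$, then the matrix units $E_{12}, E_{23}, \dots, E_{n1}$, taken in their $(n-1)!$ cyclic orders, act on the $n$-th cross effect of $F$ as a complete system of orthogonal idempotents.
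The dimension of this cross effect is therefore divisible by $(n-1)!$.
For $K$-theory itself the appearance of cyclic groups is well known, from the computation of the Taylor tower by Lindenstrauss--McCarthy \cite{LM}.
The point here is that transfers alone force it.
For Gorenstein transfers we double each algebra by its dualizing module, a classical construction (compare \cite{HJNY}), and the cyclic group is replaced by the dihedral group.

For $F = H^{2j-n}(-,\Z(j))$ we find that the dimension in question is the Stirling number $\stir{n-1}{j-1}$, which is too small.
In characteristic zero this is essentially a known computation with the Hodge decomposition of Hochschild homology (compare \cite{Hanlon}).
We give an argument which also works in characteristic $p$.

\subsection{Organization}
In \S\ref{sec:formalism} we study arbitrary functors with transfers and prove Theorem \ref{thm:cyclic}.
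This section is elementary.
In \S\ref{sec:motivic} we verify its hypotheses for motivic cohomology and compute the cross effects.
The main results are deduced in \S\ref{sec:applications}.
Appendix \ref{app} contains what we need about the cotangent complex of $R_n$.

\subsection{Notation}
Rings are commutative, and $k_0$ is the prime field of $k$.
Undecorated tensor products are over $k$.
For a module $M$ over a ring $D$, we denote by $D \oplus M$ the trivial square-zero extension.
The unsigned Stirling numbers of the first kind are defined by
\begin{equation}\label{eq:stirling}
\sum_q \stir{m}{q} t^q = t(t+1)\cdots(t+m-1);
\end{equation}
thus $\stir{m}{q}$ counts the permutations in $\Sigma_m$ with $q$ cycles, and is positive for $1 \le q \le m$.
For a complex we put $\pi_m = H^{-m}$, and \emph{$r$-connective} means that $\pi_m = 0$ for $m<r$.
Exterior powers of cotangent complexes are derived.

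\section{The formalism of transfers} \label{sec:formalism}
\subsection{Generalities}
Write $\Hens_k$ for the category of finite products of henselian local $k$-algebras.
A finite algebra over an object of $\Hens_k$ again lies in $\Hens_k$.

For $P, A \in \Hens_k$, a \emph{correspondence} from $P$ to $A$ is a finite flat $A$-algebra $B$ together with a $k$-algebra map $P \to B$.
Correspondences are composed by tensor product and added by taking products of algebras.
Their isomorphism classes form a category $\Cor^\flf_k$, a ring-theoretic version of the homotopy category of the span category in \cite[\S3.1]{Bachmann}.
A map $f\colon P \to A$ defines the correspondence $\Gamma_f = (A,f)$.

Put $M^\vee = \Hom_A(M,A)$.
A finite flat $A$-algebra $B$ is \emph{Gorenstein} if $B^\vee$ is an invertible $B$-module.
For $A \in \Hens_k$ this means that $B^\vee \cong B$, since $B$ is semilocal.
The Gorenstein correspondences form a subcategory $\Cor^\Gor_k \subset \Cor_k^\flf$.

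\begin{definition} \label{def:transfers}
A functor $F\colon \Hens_k \to \Ab$ \emph{admits finite flat transfers} (respectively \emph{Gorenstein transfers}) if it extends to a functor on $\Cor^\flf_k$ (respectively $\Cor^\Gor_k$) which preserves sums of correspondences.
\end{definition}

\begin{example} \label{ex:K}
The functors $K_n$ admit finite flat transfers, given by restriction of scalars.
\end{example}

Let $O$ be the henselization of $k[s]$ at $(s)$.

\begin{definition}
We say that $F\colon \Hens_k \to \Ab$ \emph{satisfies injectivity} if $F(A \otimes O) \to F(A \otimes O[1/s])$ is injective for every finite $k$-algebra $A$.
\end{definition}
This property passes to subfunctors and to $F[1/2]$.

\subsection{Extension to bimodules}
In this subsection $F$ satisfies injectivity.
Let $\mathcal C$ be $\Cor^\flf_k$ or $\Cor^\Gor_k$.
By an \emph{operation of $\mathcal C$ on $F$} we mean a family of additive maps $t\colon \mathcal C(P,A) \to \Hom(F(P),F(A))$ such that $t(B \otimes_A A') = F(f) \circ t(B)$ for every ring map $f\colon A \to A'$ in $\Hens_k$.
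Transitivity is not required.

\begin{lemma} \label{lemm:degenerate}
Let $t$ be an operation of $\mathcal C$ on $F$, let $A$ be a finite $k$-algebra and $B \in \mathcal C(P,A)$.
Let $\tilde B$ be a $P \otimes A[s]$-algebra which is finite flat over $A[s]$, and Gorenstein if $\mathcal C = \Cor^\Gor_k$.
If $\tilde B[1/s] \cong B[s^{\pm 1}]$ as $P \otimes A[s^{\pm 1}]$-algebras, then $t(\tilde B/s) = t(B)$.
\end{lemma}
\begin{proof}
By base change, $\tilde B$ and $B$ give two correspondences from $P$ to $A \otimes O$, and hence two maps $F(P) \to F(A \otimes O)$.
These agree after mapping to $F(A \otimes O[1/s])$, so they agree by injectivity.
Now restrict to $s=0$.
\end{proof}

For finite $k$-algebras $P$ and $A$, let $\mathcal M(P,A)$ be the exact category of $P \otimes A$-modules which are finitely generated projective over $A$.
Write $K_0(P,A)$ for its Grothendieck group.
Each correspondence $B$ has a class $[B] \in K_0(P,A)$.

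\begin{proposition} \label{prop:K0}
Let $t$ be an operation of $\Cor^\flf_k$ on $F$, and let $P, A$ be finite $k$-algebras.
Then $K_0(P,A)$ is generated by classes of correspondences, and there is a homomorphism $u\colon K_0(P,A) \to \Hom(F(P),F(A))$ with $u([B]) = t(B)$.
\end{proposition}
\begin{proof}
The degenerations that follow are variants of those in \cite[\S\S2--3]{HJNTY}.
Put $D = P \otimes A$.
For $M \in \mathcal M(P,A)$ both $D$ and $D \oplus M$ are correspondences, which proves the first claim.
Define
\begin{equation} \label{eq:u}
u(M) = t(D \oplus M) - t(D).
\end{equation}

Given a correspondence $B$, equip $D[s] \oplus B[s]$ with the product
\[ (d,b)(d',b') = (dd',\ db' + d'b + sbb'). \]
At $s=0$ this is the square-zero extension $D \oplus B$.
After inverting $s$, the map $(d,b) \mapsto (d, d+sb)$ identifies it with $(D \times B)[s^{\pm 1}]$.
By Lemma \ref{lemm:degenerate} we get $t(D \oplus B) = t(D) + t(B)$, i.e.\ $u(B) = t(B)$.

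Apply this to $B = (D \oplus M) \times (D \oplus N)$ to find
\[ u(D^2 \oplus M \oplus N) = u(M) + u(N) + 2t(D). \]
The left hand side is unchanged if we replace $(M,N)$ by $(M \oplus N, 0)$.
Hence $u(M \oplus N) = u(M) + u(N)$.

Finally let $0 \to M' \to M \to M'' \to 0$ be exact in $\mathcal M(P,A)$, and put $\tilde M = M'[s] + sM[s] \subset M[s]$.
Since the sequence splits over $A$, the module $\tilde M$ is finitely generated projective over $A[s]$.
We have $\tilde M/s \cong M' \oplus M''$ and $\tilde M[1/s] = M[s^{\pm 1}]$.
Lemma \ref{lemm:degenerate}, applied to $D[s] \oplus \tilde M$, shows that $u(M) = u(M' \oplus M'') = u(M') + u(M'')$.
\end{proof}

The functor $(M,N) \mapsto M \otimes_A N$ from $\mathcal M(P,A) \times \mathcal M(A,A')$ to $\mathcal M(P,A')$ is exact in each variable.
We write $(x,y) \mapsto x \cdot y$ for the induced pairing on $K_0$.
It extends the composition of correspondences, and satisfies $(x \cdot y)^\vee = x^\vee \cdot y^\vee$.

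\begin{corollary} \label{cor:tau}
In each of the following cases there are homomorphisms $\tau\colon K_0(P,A) \to \Hom(F(P),F(A))$, for finite $k$-algebras $P$ and $A$, with $\tau([\Gamma_f]) = F(f)$ and the stated properties.
\begin{enumerate}
\item If $F$ admits finite flat transfers, then $\tau(y)\tau(x) = \tau(x \cdot y)$.
\item If $F$ admits Gorenstein transfers and takes values in $\Z[1/2]$-modules, then
\[ \tau(x^\vee) = \tau(x) \quad\text{and}\quad 2\tau(y)\tau(x) = \tau(x \cdot y) + \tau(x \cdot y^\vee). \]
\end{enumerate}
In particular, in both cases $\tau(y)\tau(x) = \tau(x \cdot y)$ if $x$ or $y$ is the class of some $\Gamma_f$.
\end{corollary}
\begin{proof}
(1) Take $\tau = u$. The formula holds on generators.

(2) Write $g$ for the given action of $\Cor^\Gor_k$.
For any correspondence $B$, the square-zero extension $B \oplus B^\vee$ is Gorenstein, since the linear form $(b,\varphi) \mapsto \varphi(1)$ defines a perfect pairing on it.
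Its formation commutes with products and base change.
Thus $t(B) = g(B \oplus B^\vee)$ is an operation of $\Cor^\flf_k$.
Let $u$ be as in Proposition \ref{prop:K0} and put $\tau = u/2$.

If $B$ is Gorenstein then $B \oplus B^\vee \cong B[z]/z^2$.
Lemma \ref{lemm:degenerate}, applied to $g$ and $B[s,z]/(z^2 - sz)$, gives $t(B) = 2g(B)$.
So $\tau([B]) = g(B)$ for Gorenstein $B$.
For arbitrary $B$ it follows that $\tau([B] + [B]^\vee) = t(B) = 2\tau([B])$, whence $\tau(x^\vee) = \tau(x)$ for all $x$.
Finally $x + x^\vee$ and $y + y^\vee$ are linear combinations of Gorenstein correspondences, on which $\tau$ respects composition.
Therefore
\[ 4\tau(y)\tau(x) = \tau\big((x + x^\vee) \cdot (y + y^\vee)\big) = 2\tau(x \cdot y) + 2\tau(x \cdot y^\vee). \]
The last assertion holds because $[\Gamma_f]$ is self-dual.
\end{proof}

\subsection{Cross effects}
We recall some notions from \cite[\S9]{EML}.
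Let $F\colon \Hens_k \to \Ab$ and let $V_1, \dots, V_n$ be finite dimensional vector spaces.
Write $\epsilon_a$ for the endomorphism of the square-zero extension $k \oplus (V_1 \oplus \dots \oplus V_n)$ which kills $V_a$ and fixes the other summands.
The \emph{cross effect} $\cross_nF(V_1, \dots, V_n)$ is the image of the idempotent
\[ \Pi = \prod_{a=1}^n (1 - F(\epsilon_a)). \]
We put
\[ \partial_n F = \cross_nF(k, \dots, k) \subset F(R_n). \]
This is an exact functor of $F$, and $\Sigma_n$ acts on it by permuting the variables.
For a functor $E$ valued in complexes or spectra, $\partial_n E$ denotes the total fiber of the cube $S \mapsto E(R_n/(x_a : a \in S))$.
The cube is split, so $\pi_* \partial_n E = \partial_n \pi_* E$.

\begin{definition}
We say that $F$ has \emph{degree $\le n$} if $\partial_r F = 0$ for all $r > n$.
\end{definition}

In general we have
\[ \cross_nF(V \oplus V', \dots) \cong \cross_nF(V, \dots) \oplus \cross_nF(V', \dots) \oplus \cross_{n+1}F(V, V', \dots). \]
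If $F$ has degree $\le n$, it follows that $\cross_{n+1}F = 0$, and hence that $\cross_nF$ is an additive functor of each variable.
In this case we view $\partial_nF$ as a $k$-vector space, letting $\lambda \in k$ act through $x_1 \mapsto \lambda x_1$.
The stabilizer $\Sigma_{n-1} \subset \Sigma_n$ of $1$ acts $k$-linearly.

\subsection{The cyclic decomposition}
\begin{theorem} \label{thm:cyclic}
Let $n \ge 3$, and let $F\colon \Hens_k \to \Ab$ satisfy injectivity and have degree $\le n$.
\begin{enumerate}
\item Suppose that $F$ admits finite flat transfers.
Then there is a decomposition of vector spaces $\partial_nF = \bigoplus_c W_c$, indexed by the $n$-cycles $c \in \Sigma_n$, with $\sigma W_c = W_{\sigma c \sigma^{-1}}$ for $\sigma \in \Sigma_n$.
If $\dim_k \partial_nF$ is finite, it is divisible by $(n-1)!$.
\item Suppose that $F$ admits Gorenstein transfers and $\mathrm{char}(k) \ne 2$.
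Then there is such a decomposition indexed by the unordered pairs $\{c,c^{-1}\}$.
If $\dim_k \partial_nF$ is finite, it is divisible by $(n-1)!/2$.
\end{enumerate}
\end{theorem}
In other words, $\partial_nF$ is induced from the cyclic, respectively dihedral, subgroup of $\Sigma_n$.
\begin{proof}
In case (2), replacing $F$ by $F[1/2]$ does not change $\partial_nF$.
So in both cases we have the maps $\tau$ of Corollary \ref{cor:tau}.

By a \emph{representation} $X$ we mean a finite dimensional vector space $U$ with arbitrary endomorphisms $X_1, \dots, X_n$.
Let
\[ M_X = U \otimes R_n \in \mathcal M(R_n,R_n), \]
where the element $x_a$ of the first copy of $R_n$ acts by $X_a \otimes x_a$.
This is well-defined, since the product of any two of these operators is zero.
The functor $X \mapsto M_X$ is exact.
We have $M_X \otimes_{R_n} M_Y \cong M_{X \otimes Y}$, where $(X \otimes Y)_a = X_a \otimes Y_a$, and $M_X^\vee \cong M_{X^\vee}$, where $X^\vee$ consists of the transposes.

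One-dimensional representations give the graphs of the scalings $x_a \mapsto \lambda_a x_a$, which include the $\epsilon_a$.
Since $X \otimes Y \cong Y \otimes X$, the operator $\tau([M_X])$ commutes with all scalings.
It thus restricts to a $k$-linear endomorphism $\act{X}$ of $\partial_nF$, and $\act{X}$ is additive on short exact sequences of representations.
We need two further properties.

(a) \emph{For fixed $U$, the operator $\act{X}$ is an additive function of each $X_a$.}
Let $V = \End(U)^*$ and $A = k \oplus V^n$.
Make $M = U \otimes A$ into an object of $\mathcal M(R_n,A)$ by letting $x_a$ act through the canonical element of $\End(U) \otimes V$, placed in the $a$-th copy of $V$.
Viewing the $X_a$ as linear maps $V \to k$, we obtain a ring map $f\colon A \to R_n$, and $M \otimes_A R_n \cong M_X$.
Hence for $\xi \in \partial_nF$ we have
\[ \act{X}\xi = \Pi\, F(f)\, \tau([M])\xi = \cross_nF(X_1, \dots, X_n)\big(\Pi\,\tau([M])\xi\big). \]
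The claim follows since $\cross_nF$ is additive in each variable.

(b) Suppose that in some basis of $U$ each $X_a$ is a matrix unit, i.e.\ sends one basis vector to a basis vector and all others to zero.
Then $X$ is described by a directed graph with the basis as vertices and one edge for each $a$.
\emph{We have $\act{X} = 0$ unless all endpoints of all edges lie in a single strongly connected component.}
Indeed $X$ has a filtration whose graded pieces $Y$ are spanned by the strongly connected components.
If the edge $a$ does not have both ends in the component spanning $Y$, then $Y_a = 0$.
In that case $\tau([M_Y]) = \tau([M_Y]) F(\epsilon_a)$, and $F(\epsilon_a)$ vanishes on $\partial_nF$.

For a self-map $f$ of $\{1, \dots, n\}$, let $X^f$ be the representation on $k^n$ with $X^f_a = E_{a,f(a)}$.
Its $a$-th edge goes from $f(a)$ to $a$.
Every vertex lies on an edge, so by (b) we have $\act{X^f} = 0$ unless the whole graph is strongly connected.
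In that case $f$ is surjective, hence bijective, and has a single orbit; i.e.\ $f$ is an $n$-cycle.
For an $n$-cycle $c$ put $e_c = \act{X^c}$.

Consider the representation $X$ on $k^n$ with $X_a = \sum_b E_{ab}$.
All $X_a$ vanish on the hyperplane where the coordinates sum to zero, and act as the identity on the quotient.
Hence $\act{X} = \id$.
On the other hand $\act{X} = \sum_f \act{X^f}$ by (a).
Thus
\begin{equation} \label{eq:sum}
\sum_c e_c = \id.
\end{equation}
In $X^c \otimes X^{c'}$ the $a$-th edge goes from $(c(a),c'(a))$ to $(a,a)$.
If $c(a) \ne c'(a)$, then the source of this edge is not the target of any edge.
So by (b)
\begin{equation} \label{eq:orth}
\act{X^c \otimes X^{c'}} = 0 \quad\text{for } c \ne c'.
\end{equation}
Renumbering the basis shows that $(X^c)^\vee \cong X^{c^{-1}}$, and that permuting the operators of $X^c$ by $\sigma$ gives $X^{\sigma c \sigma^{-1}}$.
The latter implies $\sigma e_c \sigma^{-1} = e_{\sigma c \sigma^{-1}}$.

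In case (1), \eqref{eq:orth} says that $e_{c'}e_c = 0$ for $c \ne c'$.
By \eqref{eq:sum} the $e_c$ are then a complete system of orthogonal idempotents, and we let $W_c$ be their images.
In case (2), Corollary \ref{cor:tau} and \eqref{eq:orth} give $e_{c'}e_c = 0$ for $c' \ne c^{\pm 1}$.
Since $n \ge 3$ we have $c \ne c^{-1}$, so the $e_c + e_{c^{-1}}$ form a complete system of $(n-1)!/2$ orthogonal idempotents.
In both cases $\Sigma_{n-1}$ permutes the summands transitively and $k$-linearly, which gives the divisibility.
\end{proof}

\section{The case of motivic cohomology} \label{sec:motivic}
\subsection{Generalities}
We use the following results of Elmanto--Morrow, for quasi-compact quasi-separated schemes over a field.
\begin{enumerate}
\item[(M1)] The $\Z(j)$, $j \ge 0$, are Nisnevich sheaves of complexes.
They commute with filtered colimits of rings and satisfy the projective bundle formula \cite[Theorem 1.1]{EM}.
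\item[(M2)] There is a natural multiplicative filtration $\Fil^\star K$ with graded pieces $\Z(j)[2j]$, which is complete on noetherian schemes of finite dimension.
The group $H^i(-,\Q(j))$ is naturally the weight $j$ Adams eigenspace of $K_{2j-i} \otimes_\Z \Q$ \cite[Theorem 1.1(1,2)]{EM}.
\item[(M3)] On local rings, $\tau^{\le 0}\Z(0) = \Z$ and $\tau^{\le 1}\Z(1) = \mathbb G_m[-1]$.
Moreover products identify $H^j(-,\Z(j))$ with improved Milnor $K$-theory $\hat K^M_j$ \cite[Theorems 1.1(5,6) and 1.9]{EM}.
\item[(M4)] On Artin rings, $H^i(-,\Z(j)) = 0$ for $i>j$ \cite[Theorem 1.14]{EM}.
\item[(M5)] For $r \ge 1$ there are equivalences, compatible with the scalings of $R_r$,
\[ \partial_r\Z(j) \simeq \partial_r L\Omega^{<j}_{-/\Q}[-1] \ \text{ if } k_0 = \Q, \qquad \partial_r\Z(j) \simeq \partial_r \Z_p(j)^\syn \ \text{ if } k_0 = \F_p. \]
This follows from the cartesian squares of \cite[Theorem 1.6]{EM} and the fiber sequence stated after them.
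Indeed all other terms there are cdh sheaves, hence invariant under nilpotent extensions, hence without cross effects.
\end{enumerate}
We also use that for a local ring, $\hat K^M_j$ is generated by symbols and $\hat K^M_2 = K_2$ \cite[Theorem 13 and Proposition 10]{Kerz}.

From now on $\Lambda$ denotes $\Z$ or the prime field $k_0$, and $\Lambda(j) = \Z(j) \otimes^L_\Z \Lambda$.

\subsection{Injectivity}
\begin{lemma} \label{lemm:inj}
The functors $H^i(-,\Lambda(j))$ and $K_n$ satisfy injectivity.
\end{lemma}
\begin{proof}
This is the usual argument for the fundamental theorem.
Let $E$ be $\Lambda(j)$ or $K$, and let $A$ be a finite $k$-algebra.
By the projective bundle formula, every class in $\pi_*E(\PP^1_A)$ is the sum of a class from $A$ and a class which vanishes on both standard affine charts.
Suppose that $\xi \in \pi_*E(A[s])$ vanishes on $A[s^{\pm 1}]$.
By Mayer--Vietoris it extends to a class on $\PP^1_A$ which vanishes on $A[s^{-1}]$.
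The first summand of this class is then zero, and so $\xi = 0$.

It follows that the boundary map from $\pi_{*+1}E(A[s^{\pm 1}])$ to the $E$-cohomology of $A[s]$ with support in $\{s=0\}$ is surjective.
By Nisnevich excision and continuity, cohomology with this support is the same for $A[s]$ and $A \otimes O$.
So the boundary map for $A \otimes O$ is also surjective, which is equivalent to the claim.
\end{proof}

\subsection{Cross effects}
\begin{proposition} \label{prop:cross}
Let $j \ge 1$ and $r \ge 2$.
Then $\partial_r\Lambda(j)[2j]$ is $r$-connective.
Consequently $H^{2j-r}(-,\Lambda(j))$ has degree $\le r$.
Moreover
\[ \dim_k \partial_r H^{2j-r}(-,\Lambda(j)) = \stir{r-1}{j-1}. \]
\end{proposition}
\begin{proof}
We use the $\N^r$-grading, the function $\nu$, the resolution $P_\bullet \to R_r$ and the complexes
\[ \mathcal H^q = \big(\textstyle\bigwedge^q L_{R_r/k_0}\big)[q] \]
of Appendix \ref{app}.
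The scalings of $R_r$ lift to $P_\bullet$, and on differential forms $\epsilon_a$ is the projection to the weights $w$ with $w_a = 0$.
So taking $\partial_r$ amounts to keeping the weights with all $w_a>0$.
We call these \emph{full}.
A full weight has $\nu(w) \ge r$, with equality only for $w = \one = (1, \dots, 1)$.
By Proposition \ref{prop:hodge}(3), it suffices to prove the connectivity and to identify $\pi_r$ with $\pi_{r-1}\mathcal H^{j-1}_\one$, compatibly with scalings.

Suppose that $k_0 = \Q$.
By (M5), the complex $\partial_r\Z(j)[2j]$ is rational and has a finite filtration with graded pieces
\[ \bigoplus_{w \text{ full}} \mathcal H^q_w[2(j-q)-1], \qquad 0 \le q<j. \]
By Proposition \ref{prop:hodge}(1), the pieces with $q<j-1$ are $(r+2)$-connective.
The piece with $q=j-1$ is $r$-connective and has $\pi_r = \pi_{r-1}\mathcal H^{j-1}_\one$.
This settles the case of characteristic zero.

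Suppose now that $k_0 = \F_p$, and first that $\Lambda = \F_p$.
Write $\Omega^q \supset Z\Omega^q \supset B\Omega^q$ for the simplicial groups of all, closed and exact $q$-forms on $P_\bullet$ over $\F_p$.
The terms of $P_\bullet$ are ind-smooth over $\F_p$, so $\Omega^q[q] \simeq \mathcal H^q$.
The functor $\Z_p(j)^\syn/p$ is left Kan extended from polynomial algebras \cite[Theorem 5.1]{AMMN}.
On smooth $\F_p$-algebras it is the \'etale cohomology of $\Omega^j_{\log}[-j]$ \cite[\S8]{BMS}.
The standard resolution of $\Omega^j_{\log}$ by means of the inverse Cartier operator $C^{-1}$ \cite[0.2.4]{Illusie79} thus gives
\begin{equation} \label{eq:syn}
\partial_r\F_p(j)[2j] \simeq \mathrm{fib}\Big( \bigoplus_{w \text{ full}} \Omega^j_w \xrightarrow{1 - C^{-1}} \bigoplus_{w \text{ full}} (\Omega^j/B\Omega^j)_w \Big)[j].
\end{equation}
The operator $C^{-1}$ multiplies weights by $p$.
By the Cartier isomorphism there are exact sequences
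\begin{equation} \label{eq:cartier}
0 \to B\Omega^q_w \to Z\Omega^q_w \to \Omega^q_{w/p} \to 0, \qquad 0 \to Z\Omega^q_w \to \Omega^q_w \xrightarrow{d} B\Omega^{q+1}_w \to 0,
\end{equation}
where $\Omega^q_{w/p} = 0$ if $w$ is not divisible by $p$.

We claim that $B\Omega^q_w[q]$ is $\nu(w)$-connective.
This is clear for $q=0$.
If it holds for $q$, then $Z\Omega^q_w[q]$ is $(\nu(w)-2)$-connective by the first sequence, Proposition \ref{prop:hodge}(1) and the inequality $\nu(w/p) \ge \nu(w)-1$.
The second sequence then gives the claim for $q+1$.
For $w = \one$ we have $Z\Omega^q_\one = B\Omega^q_\one$, and so the second sequence also shows that
\[ d\colon \pi_{r-1}\mathcal H^{j-1}_\one \xrightarrow{\ \cong\ } \pi_r(B\Omega^j_\one[j]). \]

Filter \eqref{eq:syn} by the subcomplexes of total weight $|w| \ge N$.
For large $N$ these are $(r+1)$-connective, by Proposition \ref{prop:hodge}(2) and induction on $q$ in \eqref{eq:cartier}.
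Since $C^{-1}$ strictly increases total weight, the graded pieces are sums of the complexes $B\Omega^j_w[j]$ for full $w$.
These are $r$-connective, and $(r+1)$-connective unless $w = \one$.
The weight $\one$ is the lowest one, so it occurs as a quotient.
Hence \eqref{eq:syn} is $r$-connective with $\pi_r = \pi_r(B\Omega^j_\one[j])$, as needed.

Finally let $\Lambda = \Z$.
The complex $Y = \partial_r\Z(j)[2j]$ is derived $p$-complete by (M5), and $Y/p$ is $r$-connective.
Hence so is $Y$.
As this holds for all $r \ge 2$, the functor $H^{2j-r}(-,\Z(j))$ has degree $\le r$.
Thus $\pi_rY$ is a $k$-vector space.
In particular it is killed by $p$, and so $\pi_rY = \pi_r(Y/p)$.
\end{proof}

\section{Applications} \label{sec:applications}
By (M3), for $i \le j \le 1$ the functor $H^i(-,\Z(j))$ on local rings is $\Z$, $\mathbb G_m$ or zero.
These have finite flat transfers, given by degree and norm.

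\begin{theorem} \label{thm:main}
Let $k$ be a field, $j \ge 2$ and $i \le j$.
Let $\Lambda$ be $\Z$ or the prime field of $k$, and consider $F = H^i(-,\Lambda(j))$ as a functor on $\Hens_k$.
\begin{enumerate}
\item If $F$ admits finite flat transfers, then $(i,j) = (2,2)$.
The converse holds for $\Lambda = \Z$ or $\Q$.
\item If $\mathrm{char}(k) \ne 2$ and $F$ admits Gorenstein transfers, then $(i,j)$ is one of $(2,2)$, $(1,2)$, $(3,3)$, $(2,3)$.
The converse holds for $\Lambda = \Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $H^2(-,\Z(2)) = K_2$ by (M3), so Example \ref{ex:K} settles the case $(i,j) = (2,2)$.
In all other cases $n = 2j-i$ satisfies $n \ge 3$ and $n \ge j$.
By Lemma \ref{lemm:inj} and Proposition \ref{prop:cross}, Theorem \ref{thm:cyclic} applies to $F$, and
\[ \dim_k \partial_nF = \stir{m}{q}, \quad\text{where } m = n-1 \ge 2 \text{ and } 1 \le q = j-1 \le m. \]
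The numbers $\stir{m}{1}, \dots, \stir{m}{m}$ are positive with sum $m!$.
So none of them is divisible by $m!$, which proves (1).

Putting $t=-1$ in \eqref{eq:stirling} shows that the numbers with $q$ even, and those with $q$ odd, each have sum $m!/2$.
So $\stir{m}{q}$ is divisible by $m!/2$ only if $q$ is the unique element of its parity in $\{1, \dots, m\}$.
This leaves $(m,q) = (2,1)$, $(2,2)$, $(3,2)$, i.e.\ $(i,j) = (1,2)$, $(3,3)$, $(2,3)$.

It remains to construct rational Gorenstein transfers in these three cases.
If $B$ is Gorenstein over $A \in \Hens_k$, then $\Hom_A(-,A) \cong \Hom_B(-,B^\vee) \cong \Hom_B(-,B)$ on $B$-modules.
Hence the transfer $K_n(B) \to K_n(A)$ commutes with duality.
Duality is the Adams operation $\psi^{-1}$ and acts by $(-1)^j$ in weight $j$.
Thus Gorenstein transfers preserve the sum of the even eigenspaces of $K_n \otimes_\Z \Q$, and also the sum of the odd ones.
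For a local ring and $n \ge 2$ only the weights $2, \dots, n$ occur.
The lower bound follows from (M2) and (M3), and the upper bound is \cite[Th\'eor\`eme 1]{Soule}, local rings having stable rank one.
So weights $2$ and $3$ of $K_3$, and weight $3$ of $K_4$, are preserved individually.
By (M2) these are the three groups in question.
\end{proof}

\begin{corollary} \label{cor:complexes}
Let $k$ be a field and $j \ge 2$.
The presheaf $\Z(j)$ on finite type $k$-schemes does not extend to a presheaf on the category of finite flat spans, even with values in the homotopy category of complexes.
If $\mathrm{char}(k) \ne 2$, the same holds for finite flat Gorenstein spans.
\end{corollary}
\begin{proof}
Disjoint union is a biproduct in the category of spans, and $\Z(j)$ takes it to a product.
So an extension would preserve sums of spans.
By (M1) and passage to filtered colimits, it would endow $H^{j-1}(-,\Z(j))$ with transfers in the sense of Definition \ref{def:transfers}, and likewise $H^0(-,\Z(j))$.
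Theorem \ref{thm:main} excludes finite flat transfers on the former and Gorenstein transfers on the latter.
\end{proof}

\begin{remark}
Bouis \cite{Bouis} has extended $\Z(j)$ to mixed characteristic.
Restricting to a residue field shows that for $j \ge 2$ this extension has no finite flat transfers on the category of schemes over any non-empty base.
\end{remark}

\begin{remark}
By (M3), the case $i=j$ of Theorem \ref{thm:main} concerns Milnor $K$-theory.
By \cite[Theorem 1.1(4)]{EM}, the case $\Lambda = \F_p$ concerns syntomic cohomology modulo $p$.
We make no claim about the individual groups with $i>j$, or about Gorenstein transfers in characteristic $2$.
\end{remark}

Write $\Fil^jK_n$ for the image of $\pi_n\Fil^jK$ in $K_n$.

\begin{theorem} \label{thm:K}
Let $k$ be a field and $n \ge 3$.
\begin{enumerate}
\item For $3 \le j \le n$, the functor $\Fil^jK_n$ does not admit finite flat transfers.
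\item There are a finite flat extension $R_n \to B$ of local rings and units $b_1, \dots, b_n \in B$ such that the transfer of $\{b_1, \dots, b_n\} \in K_n(B)$ does not lie in $\Fil^3K_n(R_n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
On Artin $k$-algebras $\Fil^jK$ is $j$-connective, by (M2) and (M4).
So for each $r$, the spectral sequence of $\partial_r\Fil^\star K$ has finitely many terms in each degree and converges.
By (M3) and (M4), the graded pieces with $j \le 1$ have no homotopy in degrees $\ge 2$.
Proposition \ref{prop:cross} now shows that $K_n$ has degree $\le n$, and that $\partial_n(\Fil^jK_n/\Fil^{j+1}K_n)$ is a quotient of a vector space of dimension $\stir{n-1}{j-1}$.
Hence $\dim_k \partial_nK_n \le (n-1)!$.
The term with $j=2$ receives no differential, so $\partial_nK_n \ne 0$.
By Example \ref{ex:K}, Lemma \ref{lemm:inj} and Theorem \ref{thm:cyclic}, the dimension is therefore exactly $(n-1)!$.
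Consequently
\[ \dim_k \partial_n\Fil^jK_n = \sum_{q=j-1}^{n-1} \stir{n-1}{q} \qquad (2 \le j \le n). \]
For $j \ge 3$ this lies strictly between $0$ and $(n-1)!$.
Since $\Fil^jK_n$ inherits injectivity and the degree bound from $K_n$, Theorem \ref{thm:cyclic} gives (1).

For $j=n$ we obtain a $\Sigma_n$-stable line.
Let $\xi$ be a generator, and let $e_c$ be the idempotents on $\partial_nK_n$ from the proof of Theorem \ref{thm:cyclic}.
Their images are lines.
We have $e_c\xi \ne 0$ for some $c$, and hence by symmetry for all $c$.
So the $e_c\xi$ span $\partial_nK_n$, and one of them is not in $\Fil^3K_n(R_n)$.
By (M2), (M3) and (M4), the element $\xi \in \Fil^nK_n(R_n)$ is a sum of symbols.
By \eqref{eq:u}, $e_c\xi$ is then a signed sum of transfers of symbols from the local rings $D = R_n \otimes R_n$ and $D \oplus M_{X^c}$.
One of these transfers is not in $\Fil^3K_n(R_n)$, which proves (2).
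\end{proof}

\appendix
\section{The cotangent complex of a square-zero extension} \label{app}
The methods of this appendix are standard and go back to Quillen \cite{Quillen}.
We keep track of weights in order to obtain estimates which hold in every characteristic.

Grade $R = R_r$ by $\N^r$, giving $x_a$ the $a$-th basis vector $\delta_a$ as weight.
Put $|w| = \sum_a w_a$, and call $w$ \emph{squarefree} if all $w_a \le 1$.
Define
\[ \nu(w) = \begin{cases} \#\{a : w_a \ne 0\} & \text{if $w$ is squarefree,} \\ \#\{a : w_a \ne 0\} + 1 & \text{otherwise.} \end{cases} \]
Then for $m \ge 1$ we have
\begin{equation} \label{eq:nu}
\nu(w) \le |w|, \qquad \nu(w+w') \le \nu(w) + \nu(w'), \qquad \nu(mw) \le \nu(w)+1.
\end{equation}
Fix a simplicial resolution $P_\bullet \to R$ by polynomial $k$-algebras on homogeneous generators of non-zero weight.
Put
\[ \mathfrak h = (L_{R/k} \otimes^L_R k)[1]; \]
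this vanishes in weight zero.
We shall use d\'ecalage: for a connective complex $N$ we have $\LSym^m(N[1]) \simeq (\bigwedge^m N)[m]$ \cite[I.4.3.2.1]{Illusie71}.
It implies that if $N$ is $e$-connective with $e \ge 1$, then $\LSym^m(N)$ is $(e+1)$-connective for $m \ge 2$.

\begin{lemma} \label{lemm:h}
For all $q \ge 0$ and $w$, the complex $\LSym^q(\mathfrak h)_w$ is $\nu(w)$-connective.
If $w$ is squarefree with $|w| = m$, then $\dim_k \pi_m\LSym^q(\mathfrak h)_w = \stir{m}{q}$.
\end{lemma}
\begin{proof}
Let $T = k \otimes^L_R k$.
The normalized bar complex computing $T$ has zero differential.
So $\pi_*T$ is the shuffle algebra on the letters $x_1, \dots, x_r$, placed in degree $1$.
In particular $T_w$ is concentrated in degree $|w| \ge \nu(w)$.
Represent $T$ by a simplicial polynomial algebra on generators of non-zero weight, with augmentation ideal $J$.
The filtration by the powers of $J$ is finite in each weight, and $J^q/J^{q+1} \simeq \LSym^q(\mathfrak h)$.
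We have
\begin{equation} \label{eq:sym}
\LSym^q(\mathfrak h)_w \simeq \bigoplus \bigotimes_u \LSym^{q_u}(\mathfrak h_u),
\end{equation}
the sum being over the families $(q_u)$ with $\sum q_u = q$ and $\sum q_u u = w$.

We prove the connectivity by induction on $|w|$; the cases $w=0$ and $q=0$ are clear.
For $q \ge 2$ only weights with $|u|<|w|$ occur in \eqref{eq:sym}.
By induction, d\'ecalage and \eqref{eq:nu}, each factor $\LSym^{q_u}(\mathfrak h_u)$ is $\nu(q_uu)$-connective, and so each summand is $\nu(w)$-connective.
Hence $J^2_w$ is $\nu(w)$-connective, and therefore so is $\mathfrak h_w \simeq J_w/J^2_w$.

Now let $w$ be squarefree with $|w| = m \ge 1$.
Then \eqref{eq:sym} is the sum of the complexes $\mathfrak h_{u_1} \otimes \dots \otimes \mathfrak h_{u_q}$ over all partitions of the support of $w$ into $q$ blocks.
It follows that the multiplication $(J \otimes J)_w \to J^2_w$ is split surjective on each graded piece.
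All of these pieces are $m$-connective, so the multiplication is surjective on $\pi_m$.
Thus $\pi_m\mathfrak h_w$ is the weight $w$ part of the indecomposables of the shuffle algebra.

In squarefree weights the signs in the shuffle product can be ignored: multiplying each word by the sign of the permutation that sorts it turns signed shuffles into unsigned ones, up to an overall sign.
In these weights the shuffle products of Lyndon words form a basis over $\Z$, since they are unitriangular with respect to the words \cite[Theorem 6.1]{Reutenauer}.
So the indecomposables have as a basis the Lyndon words, i.e.\ the words beginning with their smallest letter.
This gives $\dim_k \pi_m\mathfrak h_w = (m-1)!$.
By the K\"unneth formula, $\dim_k \pi_m\LSym^q(\mathfrak h)_w$ is the number of partitions into $q$ blocks with a cyclic order on each block, which is $\stir{m}{q}$.
\end{proof}

\begin{proposition} \label{prop:hodge}
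Let $q \ge 0$ and $\mathcal H^q = (\bigwedge^q L_{R/k_0})[q]$.
\begin{enumerate}
\item The complex $\mathcal H^q_w$ is $(\nu(w)-1)$-connective.
\item For every $m$, the complex $\mathcal H^q_w$ is $m$-connective for all but finitely many $w$.
\item Let $r \ge 2$ and $\one = (1, \dots, 1)$.
Then $\pi_{r-1}\mathcal H^q_\one$ has dimension $\stir{r-1}{q}$ over $k$, and the scaling $x_1 \mapsto \lambda x_1$ acts on it as multiplication by $\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first prove the three claims for $\bar{\mathcal H}^q = (\bigwedge^q L_{R/k})[q]$.
By d\'ecalage $\bar{\mathcal H}^q \otimes^L_R k \simeq \LSym^q(\mathfrak h)$.
The maximal ideal of $R$ is a sum of copies of $k$, so there is a cofiber sequence
\[ \bigoplus_{a:\, w_a>0} \LSym^q(\mathfrak h)_{w-\delta_a} \to \bar{\mathcal H}^q_w \to \LSym^q(\mathfrak h)_w. \]
Since $\nu(w-\delta_a) \ge \nu(w)-1$, Lemma \ref{lemm:h} gives (1).
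As $R$ is of finite type over $k$, each $\pi_m\mathfrak h$ is finite dimensional \cite[Proposition 4.12]{Quillen}.
The same then holds for $\LSym^q(\mathfrak h)$ and $\bar{\mathcal H}^q$, which gives (2).

For (3), let $P'_\bullet$ and $N_\bullet$ be the parts of $P_\bullet$ with $w_1 = 0$ and $w_1 = 1$, respectively.
Then $P'_\bullet$ is a polynomial resolution of $R' = R/x_1 \cong R_{r-1}$, and $N_\bullet$ is a degreewise free $P'_\bullet$-module resolving $kx_1$.
The map of simplicial vector spaces
\[ \big(N_\bullet \otimes_{P'_\bullet} \Omega^q_{P'_\bullet/k}\big) \oplus \big(N_\bullet \otimes_{P'_\bullet} \Omega^{q-1}_{P'_\bullet/k}\big) \to \big(\Omega^q_{P_\bullet/k}\big)_{w_1=1}, \qquad (\alpha,\beta) \mapsto \alpha + d\beta \]
is an isomorphism.
Indeed the target is the direct sum of the groups $y\,\Omega^q_{P'_\bullet/k}$ and $dy \wedge \Omega^{q-1}_{P'_\bullet/k}$, over the generators $y$ with $w_1 = 1$.
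Writing $\mathfrak h'$ and $\one'$ for the analogs of $\mathfrak h$ and $\one$ for $R'$, we obtain
\[ \bar{\mathcal H}^q_\one \simeq \LSym^q(\mathfrak h')_{\one'} \oplus \LSym^{q-1}(\mathfrak h')_{\one'}[1]. \]
By Lemma \ref{lemm:h} the second summand is $r$-connective, and $\pi_{r-1}$ of the first has dimension $\stir{r-1}{q}$.
On forms over $k$ of weight $w$, scaling $x_1$ by $\lambda$ acts as $\lambda^{w_1}$.
This gives (3).

Finally $R$ is defined over $k_0$, and $k$ is ind-smooth over $k_0$.
So the K\"unneth formula gives
\[ \mathcal H^q \simeq \bigoplus_{b=0}^q \Omega^b_{k/k_0}[b] \otimes \bar{\mathcal H}^{q-b}. \]
Thus (1) and (2) hold for $\mathcal H^q$.
In weight $\one$ the summands with $b>0$ are $r$-connective.
Hence the canonical map $\mathcal H^q_\one \to \bar{\mathcal H}^q_\one$, which commutes with scalings, is an isomorphism on $\pi_{r-1}$.
This proves (3) for $\mathcal H^q$.
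\end{proof}

\end{document}
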